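\documentclass[aps,tightenlines,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rank}{\operatorname{rank}}

\begin{document}

\title{Regular gauge theories of the Maxwell extended (anti) de Sitter algebra\\ and the uniqueness of first-order multi-gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Stelle-West action proposed for the semi-simple Maxwell extension of the (anti) de Sitter algebra depends on only one combination of its two gauge fields, and is Einstein gravity in other variables. In this paper we study all actions for this algebra that are polynomial in differential forms, together with their generalization to $N$ tetrads and $N$ connections. Parity is not assumed. We suppose that the $N$ spin-2 fields have positive kinetic terms on a maximally symmetric vacuum, and call an action regular if weak waves change neither the dimension of its phase space nor the number of its primary constraints. We prove that, up to linear field redefinitions, the regular actions are exactly the sums of $N$ Einstein-Cartan terms, a potential, and a torsion coupling governed by an $N\times N$ Immirzi matrix. For the Maxwell extension, a regular theory with a massive Maxwell field is therefore Hassan-Rosen bigravity near the vacuum, with seven degrees of freedom. Finally, we show that for the subalgebra with a single tetrad the Maxwell field never propagates on the vacuum.
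\end{abstract}

\maketitle

\section{Introduction}

Gravity can be brought close to the gauge theories of the other interactions by treating the tetrad and the spin connection as parts of one connection. MacDowell and Mansouri did this for the (anti) de Sitter, or $(A)dS$, group \cite{MM}. Stelle and West made the construction fully gauge invariant with a vector field that breaks this group to its Lorentz subgroup \cite{SW}. These actions are polynomials in differential forms and use no inverse metric. It is natural to ask what else such actions can describe when the gauge group is enlarged.

A much studied enlargement is the Maxwell algebra \cite{Bacry,Schrader} and its semi-simple deformation \cite{Soroka}. The gauge field $B$ of the additional generators has been proposed as the origin of a generalized cosmological term \cite{AKL}; see \cite{CK26,Maurya} for recent work. Its dynamical status is less clear. It enters only topological terms in the Maxwell-invariant action of \cite{DKS}. It can be given a Yang-Mills term, which leads to a kind of $f$-$g$ gravity \cite{DK}, but that term is not polynomial. Kibaro\u{g}lu and Cebecio\u{g}lu introduced a twenty-dimensional Maxwell extension of the $(A)dS$ algebra, constructed Stelle-West and MacDowell-Mansouri actions from it, and obtained Einstein equations with a $B$-dependent source \cite{KC}. As we will see, $B$ can be removed from these two actions by a field redefinition.

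The algebra of \cite{KC} contains two tetrads, so a theory in which $B$ propagates should describe interacting spin-2 fields. The ghost-free potential of massive gravity \cite{dRGT} extends to bigravity \cite{HR,HR2}, which has a tetrad form \cite{HiR} and gauge-theoretic constructions \cite{Goon,Albornoz}. Flinckman and Hassan recently restricted the possible potentials for any number of tetrads, taking Einstein-Hilbert kinetic terms as given \cite{FH}. Less is known about the kinetic terms. For massless fields they are fixed by gauge invariance \cite{BDGH}. For one massive graviton, de Rham, Matas and Tolley gave a perturbative no-go result in the metric formulation \cite{dRMT1}. In the first-order formulation they examined a two-parameter family, with one connection and a fixed reference tetrad, and found that the Lorentz parameters of the tetrad acquire kinetic terms \cite{dRMT2}. They expected this to be generic. This leaves open whether the many other possible terms can be tuned to cancel the obstruction, and we know of no classification that settles the question.

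In the present paper we give this classification. We allow any number $N$ of dynamical tetrads, equally many connections, and every Lorentz-invariant polynomial four-form. This includes curvature-squared, torsion and parity-odd terms. We require positive kinetic terms, and that the primary constraint structure of the free theory survive in the presence of a weak wave. The complete solution is Eq.~(\ref{standard}) below. For $N=2$ it gives a gauge theory of the algebra of \cite{KC} in which the Maxwell field is physical, and shows that there is no other regular one with positive kinetic terms.

The paper is organized as follows. In Sect.~II we review the extended Stelle-West model and construct the general action. In Sect.~III we decompose it into space and time and define regularity. The classification is derived in Sect.~IV. In Sect.~V we apply it to the $(A)dS$-Maxwell algebra, and then treat the subalgebra with one tetrad.

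\section{The Stelle-West model and the general $(A)dS$-Maxwell action}

We take $\eta_{AB}=\mathrm{diag}(-1,1,1,1,s)$, with $A=0,1,2,3,5$, where $s=1$ for $dS$ and $s=-1$ for $AdS$. Lorentz indices are $a,b=0,\dots,3$, and $\epsilon_{0123}=\epsilon_{01235}=1$. Exterior products of forms are left implicit.

The algebra of \cite{KC} has generators $\mathcal M_{AB}$ and $\mathcal Z_{AB}$, with
\begin{equation}
[\mathcal M,\mathcal M]\sim\mathcal M,\qquad [\mathcal M,\mathcal Z]\sim\mathcal Z,\qquad [\mathcal Z,\mathcal Z]\sim\mathcal M ,
\end{equation}
each bracket having the $(A)dS$ structure constants. The combinations $\frac12(\mathcal M\pm\mathcal Z)$ generate two commuting $(A)dS$ algebras. If $\omega^{AB}$ and $B^{AB}$ are the gauge fields of $\mathcal M$ and $\mathcal Z$, the two factors have connections $A_\pm=\omega\pm B$ and curvatures $F_\pm$. The shifted curvature used in \cite{KC} is $F_+$, and the action given there is proportional to
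\begin{equation}
\int\epsilon_{ABCDE}V^E F_+^{AB}F_+^{CD},\label{SWplus}
\end{equation}
where $V$ has fixed norm, which we take to be $V^AV_A=s$. This is the ordinary Stelle-West action for $A_+$. It is invariant under arbitrary shifts $\delta\omega=-\delta B$, so $B$ is not determined by the field equations. The $B$-dependent source comes from expanding the curvature of $A_+$ around $\omega$.

To couple the two factors we add a group-valued Goldstone field transforming as $W\to g_+Wg_-^{-1}$, and replace $A_-$ by $WA_-W^{-1}+WdW^{-1}$. Both connections then transform under the first factor. The gauge $W=1$, $V^A=\delta^A_5$ leaves one local Lorentz group, with two connections and two tetrads,
\begin{equation}
\omega_\pm^{ab}=A_\pm^{ab},\qquad e_\pm^a=l\,D_\pm V^a=l\,A_\pm{}^a{}_5,\label{unitary}
\end{equation}
where $l$ is a length. In this gauge any invariant polynomial in $V$, $F_\pm$, $A_+-A_-$ and their covariant exterior derivatives belongs to the following class, with $N=2$.

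The fields are $N$ vector-valued one-forms $e_i$, one Lorentz connection, and $N-1$ tensorial one-forms with values in $\mathfrak g=so(1,3)$. The same content arises from any expansion of the $(A)dS$ algebra by an $N$-element abelian semigroup with unit \cite{IRS}. A \emph{polynomial action} is the integral of a Lorentz-invariant four-form $L$ built from the curvature, the tensorial fields and their covariant exterior derivatives, using exterior products and constant coefficients.

It is convenient to regard $\mathfrak g$ as $\mathbb C^3$. Let $E_a$ be an orthonormal basis of $\mathbb R^{1,3}$. We reserve $\wedge$ for the internal product $(v\wedge v')^{ab}=v^av'^b-v^bv'^a$, and write $(yv)^a=y^a{}_bv^b$ for $y\in\mathfrak g$. Put
\begin{equation}
t_1=E_2\wedge E_3,\qquad t_2=E_3\wedge E_1,\qquad t_3=E_1\wedge E_2,\qquad it_k=E_0\wedge E_k .
\end{equation}
Multiplication by $i$ is the internal Hodge dual, so all fields remain real. We have $t_kE_m=-\epsilon_{kmn}E_n$. The complex bilinear form defined by $t_k\cdot t_l=\delta_{kl}$ is Lorentz invariant, with
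\begin{equation}
\re\,(x\cdot y)=\tfrac12x^{ab}y_{ab},\qquad \im\,(x\cdot y)=\tfrac14\epsilon_{abcd}x^{ab}y^{cd}.
\end{equation}
We denote the $N$ fields with values in $\mathfrak g$ by $\omega_\alpha$ and call them all connections. A \emph{linear redefinition} is a constant invertible transformation, real on the $e_i$ and complex on the $\omega_\alpha$. In any such basis, local Lorentz transformations read
\begin{equation}
\delta e_i=-\zeta e_i,\qquad \delta\omega_\alpha=\nu_\alpha\,d\zeta+[\omega_\alpha,\zeta]\label{lorentz}
\end{equation}
for some constant $\nu\in\mathbb C^N$.

For $x,y\in\mathfrak g$ and vectors $v,v'$, define
\begin{equation}
\mathcal I_1=x\cdot(yv\wedge v'+v\wedge yv'),\qquad
\mathcal I_2=x\cdot(yv\wedge v'-v\wedge yv')-\mathcal I_3,\qquad
\mathcal I_3=(x\cdot y)\,\eta(v,v').\label{inv}
\end{equation}
These satisfy
\begin{equation}
\mathcal I_1+\mathcal I_2+\mathcal I_3=2\,x\cdot(yv\wedge v').\label{sum}
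\end{equation}
Here $\mathcal I_1=x\cdot[y,v\wedge v']$ is antisymmetric in $(x,y)$ and in $(v,v')$, while $\mathcal I_3$ is symmetric in both pairs. The form $\mathcal I_2$ is symmetric in $(v,v')$ and equals $x\cdot\bar y$ at $v=v'=E_0$. By covariance and polarization it is always Hermitian in $(x,y)$. The tensor square of the vector representation is $(0,0)+(1,0)+(0,1)+(1,1)$, and these occur in $\mathfrak g\otimes\mathfrak g$ with multiplicities $2,1,1,2$. The real and imaginary parts of (\ref{inv}) therefore span all six invariants of $x,y,v,v'$. When the arguments of $\mathcal I_r(x,y;v,v')$ are forms, they are multiplied in the order $x,y,v,v'$.

We can now list all monomials in $L$. An invariant contains an even number of tetrads, and a product of two differentials is exact. Terms of type $d\omega\,e\,e$ can be integrated by parts. The invariants of $\mathfrak g$ alone are generated by $x\cdot y$, $x\cdot[y,z]$ and their conjugates. Hence every polynomial action has, up to an exact form,
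\begin{equation}
L=\im\Big\{Z^{\alpha ij}\,\omega_\alpha\cdot(de_i\wedge e_j)
+\frac14\sum_{r=1}^3P_r^{\alpha\beta ij}\,\mathcal I_r(\omega_\alpha,\omega_\beta;e_i,e_j)
+C^{\alpha\beta\rho}\,d\omega_\alpha\cdot[\omega_\beta,\omega_\rho]\Big\}+q(\sigma,\sigma)+U(e).\label{general}
\end{equation}
The coefficients $Z,P_r,C$ are complex, and $C$ is symmetric in its last two indices. The two-forms $\sigma_{\alpha\beta}=\omega_\alpha\cdot\omega_\beta$ take values in $\Lambda^2\mathbb C^N$, on which $q$ is a real symmetric bilinear form. The potential $U$ is an invariant quartic polynomial in the tetrads. Local Lorentz invariance relates these coefficients, but we will need this only at the end.

For $a,b\in\mathbb R^N$ we introduce the $N\times N$ matrices
\begin{equation}
(Z_a)^{\alpha i}=Z^{\alpha ij}a_j,\qquad P_r(a,b)^{\alpha\beta}=P_r^{\alpha\beta ij}a_ib_j .
\end{equation}
Since one-forms anticommute, we may take
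\begin{equation}
P_1(a,b)=P_1(b,a)=P_1(a,b)^T,\quad
P_2(a,b)=-P_2(b,a)=P_2(a,b)^\dagger,\quad
P_3(a,b)=-P_3(b,a)=-P_3(a,b)^T.\label{sym}
\end{equation}

A \emph{vacuum} is a solution $e_i=u_i\bar e$, $\omega_\alpha=\nu_\alpha\bar\omega$, where $u\in\mathbb R^N$ is constant and $\bar e$ is a tetrad of constant curvature with Levi-Civita connection $\bar\omega$. On $\bar e$, $\bar\omega$ and their derivatives the bar marks the background; elsewhere it means complex conjugation. We work near a point $x_0$, with coordinates and frame such that at this point $\bar e=E_0dt+E_kdx^k$ and $\bar\omega=0$.

Let $h_i$ and $\delta\omega_\alpha$ be the perturbations. By covariance, and after integration by parts, the quadratic Lagrangian is
\begin{equation}
L_2=\im\Big\{Z_u^{\alpha i}\,\delta\omega_\alpha\cdot(\bar Dh_i\wedge\bar e)+\frac12Y^{\alpha\beta}\,\delta\omega_\alpha\cdot(\delta\omega_\beta\,\bar e\wedge\bar e)\Big\}+\dots ,
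\end{equation}
where the dots are terms quadratic in $h$ without derivatives. The matrix $Y$ is complex symmetric. It equals $P_1(u,u)$ when the $C$ term in (\ref{general}) is exact. Define $\Gamma_i$ by $\bar Dh_i+\Gamma_i\bar e=0$. If $Y$ is invertible, the connection equation gives $\delta\omega=Y^{-1}Z_u\Gamma$, and
\begin{equation}
L_2=-\frac12\im\big\{(Z_u^TY^{-1}Z_u)^{ij}\;\Gamma_i\cdot(\Gamma_j\bar e\wedge\bar e)\big\}+\dots
\end{equation}
The expression $-\frac12\im\,\Gamma\cdot(\Gamma\bar e\wedge\bar e)$ is the kinetic term of linearized Einstein gravity. The real part of $\Gamma_i\cdot(\Gamma_j\bar e\wedge\bar e)$ is $\eta(\bar Dh_i,\bar Dh_j)$, which has no derivatives after integration by parts. The kinetic matrix of the spin-2 fields is thus
\begin{equation}
\kappa=\re\,(Z_u^TY^{-1}Z_u).
\end{equation}
We call the vacuum \emph{positive} if $Y$ is invertible and $\kappa$ is positive definite, and we assume this in Sects.~III and IV. Nothing is assumed about the masses.

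A complex symmetric matrix with positive real part is invertible. Hence $Z_u$ is invertible, and a redefinition of the $\omega_\alpha$ makes it the identity. Then $\kappa=Y^{-1}(\re Y)(Y^{-1})^\dagger$, so $\re Y$ is positive. A further real redefinition of the $\omega_\alpha$, with the inverse transpose acting on the $e_i$, gives
\begin{equation}
Z_u=1,\qquad \re Y=1.\label{norm}
\end{equation}
We use this basis and identify the indices $\alpha$ and $i$.

\section{Space-time decomposition of the action}

We first determine which values a free wave can take at $x_0$. Diagonalize $\kappa$ and the mass matrix of the symmetric traceless fields together. For symmetric, transverse and traceless $h_i$, the linearized equations become $N$ independent wave equations.

For one such field, $h(x_0)$ lies in the nine-dimensional space of symmetric traceless tensors. The tensor $\Gamma_{ab\,c}(x_0)$ lies in the sixteen-dimensional space of tensors with no trace and no totally antisymmetric part. These are inequivalent irreducible real representations of the Lorentz group that fixes $x_0$, and the pairs $(h,\Gamma)$ attained by local solutions form an invariant subspace of their sum. Both projections of this subspace are non-zero. To see this, write the background in conformally flat form, with a factor depending only on $t$ or only on $x^3$. A perturbation $h_{12}$ depending on that coordinate is transverse and traceless, and obeys a second-order ordinary differential equation with free initial data. Hence all pairs are attained.

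Write the spatial part of $\Gamma$ as $\theta_{kl}t_kdx^l$. The conditions $\Gamma_{[12\,3]}=0$ and $\Gamma^{0k}{}_k=0$ say that the complex matrix $\theta$ is traceless. The remaining six conditions determine the time component of $\Gamma$, so every traceless $\theta$ occurs. Since $\delta\omega=Y^{-1}\Gamma$, we obtain the following.

\medskip
\noindent\textbf{(A)} \emph{There is a local solution of the linearized equations for which, at $x_0$, the spatial parts of the $h_i$ are any prescribed real symmetric $3\times3$ matrices, and those of the $\delta\omega_\alpha$ are any prescribed complex traceless $3\times3$ matrices.}
\medskip

Now split (\ref{general}) into space and time. It is linear in the time derivatives of the $30N$ spatial components of the fields, and so defines at each point a presymplectic form $\Omega$ on these components. The rank of $\Omega$ is the number of phase space variables. Up to a sign, its block between spatial variations $\delta\omega_\alpha=w_\alpha$ and $\delta e_i=v_i$ is the three-form
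\begin{equation}
\im\big\{Z^{\alpha ij}\,w_\alpha\cdot(v_i\wedge e_j)\big\}.\label{block}
\end{equation}
The $ee$ block, which comes from $Z$, and the $\omega\omega$ block, which comes from $C$, are linear in $\omega$. They vanish in the vacuum at $x_0$.

In the vacuum, (\ref{block}) is a sum of $N$ copies of
\begin{equation}
\big(\epsilon_{plk}\,v^0{}_l\re w_{kp}+\tr v\,\tr\im w-\tr(v\im w)\big)\,dx^1dx^2dx^3,
\end{equation}
where $w=w_{kp}t_kdx^p$ and the traces involve the spatial block of $v$. This vanishes for all $v$ exactly when the matrix $w$ is real and symmetric. So $\Omega$ has rank $24N$ in the vacuum, and its kernel is
\begin{equation}
\mathcal K_0=\{\,v_i=0,\ \ w_\alpha=S_\alpha\,\},\qquad S_\alpha=S_{\alpha\,kl}\,t_kdx^l,\quad S_{\alpha\,kl}\ \text{real and symmetric}.
\end{equation}

Consider a smooth family of fields
\begin{equation}
e_i=u_i\bar e+\tau h_i+O(\tau^2),\qquad \omega_\alpha=\nu_\alpha\bar\omega+\tau\,\delta\omega_\alpha+O(\tau^2),\label{family}
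\end{equation}
tangent to a linearized solution. If the rank of $\Omega$ at $x_0$ is to remain $24N$, the term of order $\tau$ in $\Omega$ must vanish on $\mathcal K_0\times\mathcal K_0$. By (A) we may take the spatial part of $\delta\omega_\rho(x_0)$ to be $p_\rho(t_3dx^3-t_1dx^1)$, with any $p\in\mathbb C^N$. On the kernel vectors $a_\alpha t_1dx^1$ and $b_\alpha t_2dx^2$, the term of order $\tau$ is a non-zero multiple of
\begin{equation}
\im\big\{C^{\alpha\beta\rho}(a_\alpha b_\beta-a_\beta b_\alpha)\,p_\rho\big\}.\label{Ctest}
\end{equation}
Thus $C$ must be totally symmetric. The $C$ term is then the differential of $\frac13\im\{C^{\alpha\beta\rho}\omega_\alpha\cdot[\omega_\beta,\omega_\rho]\}$, and we drop it.

With $C=0$, the form $\Omega$ has rank $24N$ everywhere near the vacuum. Its kernel $\mathcal K(e)$ consists of the $w$ for which (\ref{block}) vanishes for all $v$. This space has dimension $6N$ and depends smoothly on the spatial tetrads. Of the $18N$ spatial components of the connections, $12N$ are the momenta of the tetrads and the $6N$ along $\mathcal K(e)$ are auxiliary.

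The Hamiltonian is linear in the $10N$ time components of the fields, but it need not remain so once the auxiliary variables are eliminated. Let $\Delta$ be the Hessian of $L$ along $\mathcal K(e)$. Let $X(\lambda,\xi;w)$ be its mixed second derivative along $w\in\mathcal K(e)$ and along
\begin{equation}
\delta\omega_\alpha=\lambda_\alpha\,dt,\qquad \delta e_i=\xi_i\,dt .\label{time}
\end{equation}
In the vacuum, (\ref{norm}) gives
\begin{equation}
\Delta_0(S,S)=\im\big\{Y^{\alpha\beta}S_\alpha\cdot(S_\beta\bar e\wedge\bar e)\big\}
=\sum_\alpha\big[(\tr S_\alpha)^2-\tr S_\alpha^2\big]\,dx^1dx^2dx^3dt ,\label{dewitt}
\end{equation}
which is non-degenerate. The auxiliary variables can therefore be eliminated near the vacuum. Up to a sign, the Hessian of the reduced Hamiltonian with respect to the time components is
\begin{equation}
H=X\Delta^{-1}X^T.
\end{equation}
Perturbations of a given solution obey $10N-\rank H$ primary constraints. In the vacuum $X=0$, so there are $10N$ of them, one for each generator of the gauge algebra.

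We call the action \emph{regular} if every local linearized solution is tangent to a family (\ref{family}) for which
\begin{equation}
\rank\Omega=24N,\qquad H=0\label{regular}
\end{equation}
at $x_0$ for all small $\tau$. The family is not required to solve the non-linear equations, which only weakens the condition. In an irregular theory, some free wave either does not extend to a family of exact solutions, or changes the constraint structure at arbitrarily small amplitude.

The criterion used in \cite{dRMT2} concerns the block $H_{\lambda\lambda}$ alone. If the connections are eliminated altogether, the Hessian of $L$ in the $12N$ tetrad velocities is $-\mathsf N^T\mathsf M^{-1}\mathsf N$. Here $\mathsf M$ is the Hessian in the connections, and $\mathsf N$ is the injective map defined by (\ref{block}). The map $\mathsf M^{-1}\mathsf N$ identifies the null velocities with the null vectors of $\mathsf M$ restricted to $\ker\mathsf N^T=\{\lambda\,dt\}\oplus\mathcal K(e)$. The velocity Hessian therefore has rank $6N+\rank H_{\lambda\lambda}$. Thus $H_{\lambda\lambda}=0$ says that only six components per tetrad have kinetic terms, as in Einstein gravity.

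Because $\Delta$ is indefinite, $H=0$ does not directly imply $X=0$. However, $\Delta_0$ is definite on traceless matrices, and these are $\Delta_0$-orthogonal to the multiples of the identity. Suppose that, for fixed $(\lambda,\xi)$, we have $X=\tau^k\chi(S)+O(\tau^{k+1})$. The corresponding diagonal element of $H$ is $\tau^{2k}\chi\Delta_0^{-1}\chi^T+O(\tau^{2k+1})$. This gives our second tool.

\medskip
\noindent\textbf{(B)} \emph{If $\chi$ depends only on the traceless parts of the $S_\alpha$, then either $\chi=0$, or $H\neq0$ for all small $\tau\ne0$.}

\section{Classification of the regular actions}

Let $L$ be regular, so that $C=0$. We begin by separating from the connection equation a part of torsion type. Define
\begin{equation}
G_a=YZ_a^T,\qquad T_i=de_i+(G_i{}^{\beta k}\omega_\beta)\,e_k,\label{torsion}
\end{equation}
where $G_i{}^{\beta k}a_k$ are the entries of $G_a$. By (\ref{sum}), the variation of $L$ under $\delta\omega_\alpha=w_\alpha$ is
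\begin{equation}
\delta_wL=\im\big\{Z^{\alpha ij}w_\alpha\cdot(T_i\wedge e_j)\big\}+\mathcal R(w),\qquad
\mathcal R(w)=\frac12\im\sum_r\hat P_r^{\alpha\beta ij}\,\mathcal I_r(w_\alpha,\omega_\beta;e_i,e_j)+\delta_wq ,\label{variation}
\end{equation}
with
\begin{align}
\hat P_1(a,b)&=P_1(a,b)-\tfrac12\big(Z_bYZ_a^T+Z_aYZ_b^T\big),\nonumber\\
\hat P_2(a,b)&=P_2(a,b)-\tfrac12\big(Z_b\bar YZ_a^\dagger-Z_a\bar YZ_b^\dagger\big),\label{hats}\\
\hat P_3(a,b)&=P_3(a,b)-\tfrac12\big(Z_bYZ_a^T-Z_aYZ_b^T\big).\nonumber
\end{align}
The conjugates in the second line appear because $\mathcal I_2$ is antilinear in its second argument. The $\hat P_r$ have all the properties (\ref{sym}), except that $\hat P_2$ need not be Hermitian. Moreover $\hat P_r(u,u)=0$.

Under (\ref{time}), the variation of $T_i$ is $dt$ times a spatial one-form. It does not contribute to (\ref{variation}) when $w\in\mathcal K(e)$, by the definition of $\mathcal K(e)$. Therefore, exactly,
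\begin{equation}
X(\lambda,\xi;w)=\im\big\{Z^{\alpha ij}w_\alpha\cdot(T_i\wedge\xi_j\,dt)\big\}+\delta_{\lambda,\xi}\mathcal R(w).\label{X}
\end{equation}
The linearized connection equation says that $T_i=O(\tau^2)$ at $x_0$.

We will show that $\mathcal R=0$ by evaluating (\ref{X}) on the waves provided by (A). The values of $\mathcal I_r(S,y;v,v')$ that we need follow directly from (\ref{inv}). They are listed below as coefficients of $dx^1dx^2dx^3$, with $\bar e=E_kdx^k$ and $\theta=t_1dx^1-t_2dx^2$:
\begin{equation}
\begin{array}{c|ccc|ccc}
\text{row}&y&v&v'&\mathcal I_1&\mathcal I_2&\mathcal I_3\\ \hline
1&\theta&\bar e&E_0&-i(S_{11}-S_{22})&-i(S_{11}-S_{22})&0\\
2&\theta&\bar e&E_3&0&-2S_{12}&-2S_{12}\\
3&t_1&E_1dx^1&E_2dx^2&S_{23}&-S_{23}&0\\
4&t_1&E_1dx^1&E_1dx^2&0&-S_{13}&S_{13}\\
5&t_1&\bar e&E_2dx^2&S_{23}&-S_{23}&0\\
6&t_1&\bar e&E_1dx^2&S_{13}&0&S_{13}
\end{array}\label{table}
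\end{equation}
For the first two rows one uses $\theta\bar e=E_1dx^2dx^3-E_2dx^3dx^1$, $\theta E_0=0$ and $\theta E_3=E_2dx^1+E_1dx^2$. Every entry depends only on the traceless part of $S$, so (B) applies each time. In what follows, the values of $h_i$ and $\delta\omega_\alpha$ are their spatial parts at $x_0$.

\emph{First order.} Take $\delta\omega_\alpha=p_\alpha\theta$, $\lambda=0$ and $\xi_i=b_i\xi$, with $p\in\mathbb C^N$ and $b\in\mathbb R^N$. Then
\begin{equation}
X=\tau\,\im\sum_r\hat P_r(u,b)^{\alpha\beta}\,\mathcal I_r(S_\alpha,p_\beta\theta;\bar e,\xi)\,dt+O(\tau^2).
\end{equation}
For $\xi=E_0$ and $\xi=E_3$, rows 1 and 2 together with (B) give
\begin{equation}
\re\big(\hat P_1p+\hat P_2\bar p\big)=0,\qquad \im\big(\hat P_2\bar p+\hat P_3p\big)=0,
\end{equation}
where the matrices are evaluated at $(u,b)$. Since $p$ is arbitrary,
\begin{equation}
\hat P_1(u,b)=-\overline{\hat P_2(u,b)}=-\hat P_3(u,b).\label{first}
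\end{equation}
The first of these matrices is symmetric and the last is antisymmetric. Hence $\hat P_r(u,b)=0$ for all $r$ and $b$.

\emph{Second order in the tetrads.} It follows that, in $\mathcal R$, each $e_i$ may be replaced by $e_i-u_i\bar e=\tau h_i+O(\tau^2)$. The second-order terms of the family (\ref{family}) therefore do not affect the leading term of $X$ below. Take $\xi=0$, $\lambda_\alpha=c_\alpha t_1$ with $c\in\mathbb C^N$, and the wave with $\delta\omega=0$ and
\begin{equation}
h_i=a_iE_1dx^1+b_iE_2dx^2 .
\end{equation}
Only the term bilinear in $a$ and $b$ contributes to $X$ at order $\tau^2$. Row 3 and (B) give $\im(\hat P_1c-\hat P_2\bar c)=0$ for all $c$, that is,
\begin{equation}
\hat P_1(a,b)+\overline{\hat P_2(a,b)}=0 .
\end{equation}
The first term is symmetric in $(a,b)$ and the second is antisymmetric, so $\hat P_1=\hat P_2=0$. Next take $h_i=a_iE_1dx^1+b_i(E_1dx^2+E_2dx^1)$. Row 4 gives $\im(\hat P_3(a,b)c)=0$, so $\hat P_3=0$ as well.

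\emph{Second order in the connections.} Only $q$ is left in $\mathcal R$. Keep $\xi=0$ and $\lambda_\alpha=c_\alpha t_1$, and take the traceless data
\begin{equation}
\delta\omega_\alpha=p_\alpha t_2dx^1+p'_\alpha(t_2dx^2-t_3dx^3).
\end{equation}
We have $X=2q(\delta_\lambda\delta_w\sigma,\sigma)+2q(\delta_\lambda\sigma,\delta_w\sigma)$. The second term is $O(\tau^3)$, because the data have no $t_1$ component. The spatial part of $\sigma$ is $\tau^2(p\wedge p')\,dx^1dx^2+O(\tau^3)$, where $(p\wedge p')_{\alpha\beta}=p_\alpha p'_\beta-p_\beta p'_\alpha$. Also $\delta_\lambda\delta_w\sigma=dt\,(c\wedge S_{1l})\,dx^l$ at leading order, where $S_{1l}\in\mathbb R^N$ has components $S_{\alpha\,1l}$. The coefficient of $\tau^2$ in $X$ is thus a non-zero multiple of
\begin{equation}
q(c\wedge S_{13},\;p\wedge p').
\end{equation}
By (B) it vanishes. Each of its two arguments ranges over a set that spans $\Lambda^2\mathbb C^N$ over $\mathbb R$, so $q=0$. We have shown that
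\begin{equation}
\delta_wL=\im\big\{Z^{\alpha ij}w_\alpha\cdot(T_i\wedge e_j)\big\}.\label{reduced}
\end{equation}

\emph{Diagonalization.} Since $\hat P_2=0$ and $P_2$ is Hermitian, the matrix $Z_b\bar YZ_a^\dagger-Z_a\bar YZ_b^\dagger$ is Hermitian. With $Y^T=Y$ and $Y+\bar Y=2$, this reads
\begin{equation}
Z_aZ_b^\dagger=Z_bZ_a^\dagger .
\end{equation}
Setting $b=u$ shows that every $Z_a$ is Hermitian, and the same relation then says that they commute. They play the part of the commutative algebra that is diagonalized in the massless argument of \cite{BDGH}, although here they arise without any gauge invariance.

We now use local Lorentz invariance. The connection equation $Z^{\alpha ij}T_i\wedge e_j$ must transform covariantly under (\ref{lorentz}). The map $T_i\mapsto Z^{\alpha ij}T_i\wedge e_j$ is invertible in the vacuum, where it is the usual Einstein-Cartan map, and hence nearby. The inhomogeneous term $\big((G_i{}^{\beta k}\nu_\beta-\delta_i^k)\,d\zeta\big)e_k$ in $\delta T_i$ must therefore vanish for all tetrads in an open set. This gives
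\begin{equation}
YZ_a^T\nu=a\qquad\text{for all }a\in\mathbb R^N.\label{cyclic}
\end{equation}

In particular $a\mapsto Z_a^T$ is injective, and its image is an $N$-dimensional real space of commuting Hermitian $N\times N$ matrices. Such a space consists of all real combinations of $N$ mutually orthogonal rank-one projectors $\Pi_I$. Let $f_I$ be the basis of $\mathbb R^N$ with $Z_{f_I}^T=\Pi_I$, and put $y_I=\Pi_I\nu$. By (\ref{cyclic}), $Yy_I=f_I$. So the $y_I$ are non-zero and form an orthogonal basis of $\mathbb C^N$.

Make the linear redefinition $e=\sum_If_Ie_I$, $\omega=\sum_Iy_I\omega_I$. Since $u=\sum_If_I$ and $\nu=\sum_Iy_I$, each $\omega_I$ is a Lorentz connection, and each $e_I$ equals $\bar e$ in the vacuum. From $G_{f_J}y_I=\delta_{IJ}f_I$ we find $T=\sum_If_IT_I$, where $T_I=de_I+\omega_Ie_I$. Eq.~(\ref{reduced}) becomes
\begin{equation}
\delta_\omega L=\im\sum_{I,J}K_{IJ}\,\delta\omega_I\cdot(T_J\wedge e_I),\qquad K_{IJ}=y_I^Tf_J=y_I^TYy_J=K_{JI}.\label{K}
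\end{equation}
The real part of $K$ is diagonal and positive, because
\begin{equation}
\re K_{IJ}=\tfrac12\big(y_I^\dagger f_J+f_I^Ty_J\big)=\tfrac12\,y_I^\dagger(Y+\bar Y)\,y_J=y_I^\dagger y_J .
\end{equation}
Write $K_{IJ}=M_I^2\delta_{IJ}+i\gamma_{IJ}$. Then (\ref{K}) is the connection variation of the first two terms of
\begin{equation}
L=\sum_{I=1}^N\frac{M_I^2}{4}\,\epsilon_{abcd}\,R^{ab}(\omega_I)\,e_I^ce_I^d
+\frac12\sum_{I,J=1}^N\gamma_{IJ}\,T_I^a\,T_{J\,a}+U(e).\label{standard}
\end{equation}
The connection variation determines (\ref{general}) up to $U$. Every regular Lagrangian is therefore of the form (\ref{standard}), up to an exact form.

Conversely, let $L$ be of this form, with a positive vacuum. It has $C=0$, so $\rank\Omega=24N$ near the vacuum. The argument leading to (\ref{X}) gives
\begin{equation}
X=\im\sum_{I,J}K_{IJ}\,w_I\cdot(T_J\wedge\xi_I\,dt).
\end{equation}
Thus $H_{\lambda\lambda}=0$ identically, and $H=0$ whenever all $T_I$ vanish. By (\ref{K}) they vanish on every solution near the vacuum. Any linearized solution is tangent to the family $e_I=\bar e+\tau h_I$ with torsion-free $\omega_I$, so $L$ is regular.

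Finally, suppose only that $\rank\Omega=24N$ and $H_{\lambda\lambda}=0$, but for all field values near the vacuum. The proof above used $\xi\neq0$ only to obtain (\ref{first}). We may now take instead $\lambda_\alpha=c_\alpha t_1$, with $h_i=b_iE_2dx^2$ or $h_i=b_iE_1dx^2$. Rows 5 and 6 give $\hat P_1+\overline{\hat P_2}=0$ and $\hat P_1+\hat P_3=0$ at $(u,b)$, which is (\ref{first}) again. The rest of the proof is unchanged. We have obtained the following result.

\medskip
\noindent\textbf{Theorem.} \emph{For a polynomial action of $N$ tetrads and $N$ connections with a positive vacuum, the following are equivalent:}
\begin{enumerate}
\item[(i)] \emph{The action is regular.}
\item[(ii)] \emph{For all field values near the vacuum, $\rank\Omega=24N$ and $H_{\lambda\lambda}=0$.}
\item[(iii)] \emph{Up to an exact form and a linear redefinition, $L$ is given by (\ref{standard}), with $M_I^2>0$ and a real symmetric matrix $\gamma$.}
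\end{enumerate}
\emph{If they hold, (\ref{regular}) is satisfied on every solution near the vacuum. If they fail, there is a linearized solution such that every smooth family tangent to it violates (\ref{regular}) for all small $\tau\neq0$.}
\medskip

The last statement follows by taking the wave used in the first test that fails.

By the identity $d(e^aT_a)=T^aT_a-R_{ab}e^ae^b$, the diagonal entries of $\gamma$ give the usual Holst terms \cite{Holst}. We therefore call $\gamma$ the Immirzi matrix. Its off-diagonal entries are the only derivative couplings between different tetrads that survive, and we are not aware of an earlier appearance of them. They break the separate Lorentz invariances of the $N$ kinetic terms, so these invariances are not a consequence of regularity. Being quadratic in the torsions, they do not affect the source-free field equations near the vacuum.

\section{The massive Maxwell field and the subalgebra with one tetrad}

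We return to the $(A)dS$-Maxwell algebra, for which $N=2$. The most direct way to make $A_-$ dynamical would be to replace the integrand of (\ref{SWplus}) by
\begin{equation}
\sum_{I,J=\pm}k_{IJ}\,\epsilon_{ABCDE}V^EF_I^{AB}F_J^{CD},
\end{equation}
with a real symmetric matrix $k$. This has a vacuum $F_\pm=0$, $e_+=e_-$, which is positive when $-sk$ is positive definite. Its $C$ term is proportional to $\sum k_{IJ}\im\,d\omega_I\cdot[\omega_J,\omega_J]$, and is totally symmetric only for $k_{+-}=0$. By (\ref{Ctest}), such an action is either decoupled or irregular.

The theorem tells us what must be used instead. Label the fields in (\ref{standard}) by $I=\pm$ and assemble them into $A_\pm$ as in (\ref{unitary}). With $\mathcal E_I^A=lD_IV^A$, the regular Lagrangians are
\begin{align}
L={}&\sum_I\frac{M_I^2}{4}\,\epsilon_{ABCDE}V^E\Big(F_I^{AB}+\frac{s}{l^2}\,\mathcal E_I^A\mathcal E_I^B\Big)\mathcal E_I^C\mathcal E_I^D
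+\frac{l^2}{2}\sum_{I,J}\gamma_{IJ}\,(F_IV)^A(F_JV)_A\nonumber\\
&-\sum_{n=0}^4\frac{\beta_n}{n!\,(4-n)!}\,\epsilon_{A_1\dots A_4E}V^E\,\mathcal E_-^{A_1}\cdots\mathcal E_-^{A_n}\,\mathcal E_+^{A_{n+1}}\cdots\mathcal E_+^{A_4}
+\beta'\,(\mathcal E_+^A\mathcal E_{-A})^2 .\label{maxwell}
\end{align}
With $W$ restored, this is invariant under the full twenty-dimensional gauge algebra. It reduces to (\ref{standard}) because, in the gauge (\ref{unitary}), $F_I^{ab}=R^{ab}(\omega_I)-s\,l^{-2}e_I^ae_I^b$ and $l(F_IV)^a=T_I^a$. The second line is the most general quartic invariant of two tetrads. Its parity-even part is the potential of \cite{HiR}, and a parity-odd potential was considered in \cite{Goon}.

The vacuum $e_\pm=\bar e$ has cosmological constant $\Lambda$ and Fierz-Pauli mass $m$ given by the standard bimetric expressions \cite{HSS},
\begin{equation}
\Lambda=\frac{\beta_0+3\beta_1+3\beta_2+\beta_3}{M_+^2}=\frac{\beta_1+3\beta_2+3\beta_3+\beta_4}{M_-^2},\qquad
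m^2=(\beta_1+2\beta_2+\beta_3)\Big(\frac1{M_+^2}+\frac1{M_-^2}\Big).
\end{equation}

Suppose that $m^2\neq0$. Near the vacuum the connection equations give $T_\pm=0$, so the $\gamma$ term drops out. The kinetic terms then depend only on the metrics $g_\pm$ of $e_\pm$, and the relative Lorentz transformation $e_-\to\exp(\zeta)\,e_-$ enters only the potential. Its equation is solved by $e_+^ae_{-a}=0$. This is known for the $\beta_n$ terms \cite{HiR}, and the $\beta'$ term is quadratic in $e_+^ae_{-a}$.

This solution is unique near the vacuum. Indeed, for an auxiliary variable $z$,
\begin{equation}
\det(1+z\exp\zeta)=(1+z)^4+\tfrac12z(1+z)^2\tr\zeta^2+O(\zeta^3).
\end{equation}
The Hessian of the potential in $\zeta$ is therefore a non-zero multiple of $(\beta_1+2\beta_2+\beta_3)\re(\zeta\cdot\zeta)$, plus a multiple of $\beta'\im(\zeta\cdot\zeta)$, and is non-degenerate. Eliminating $\zeta$ leaves
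\begin{equation}
S=\int d^4x\Big[\sum_{I=\pm}\frac{M_I^2}{2}\sqrt{-g_I}\,R(g_I)-\sqrt{-g_+}\sum_{n=0}^4\beta_n\,\mathsf e_n\Big(\sqrt{g_+^{-1}g_-}\Big)\Big],
\end{equation}
where $\mathsf e_n$ are the elementary symmetric polynomials. This is the Hassan-Rosen action. It is known to be free of the Boulware-Deser ghost and to propagate seven degrees of freedom \cite{HR,HR2}.

Hence \emph{every regular $(A)dS$-Maxwell action with a positive vacuum and a massive Maxwell field is Hassan-Rosen bigravity near that vacuum.} In the variables of (\ref{maxwell}), the component $B^a{}_5=(e_+^a-e_-^a)/2l$ is the massive spin-2 field, and $B^{ab}$ is determined by the tetrads. The Maxwell field can now supply a cosmological term. For example, keep only $\beta_1>0$ in the potential and take $M_+^2=3M_-^2$. Neither metric has a cosmological term of its own, yet $\Lambda=3\beta_1/M_+^2$ and $m^2=4\Lambda/3$. This is the self-acceleration known from bimetric cosmology \cite{vS}.

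We next consider the sixteen-dimensional subalgebra used for the MacDowell-Mansouri action in \cite{KC}. Its fields are $e^a$, $\omega^{ab}$ and $B^{ab}$, as for the algebras of \cite{AKL,Soroka,DKS,CK26}. There are two connections and only one tetrad, so the theorem does not apply, but a direct argument is available.

With one tetrad, $\mathcal I_2$ and $\mathcal I_3$ vanish. There is no quartic term in $B$, because $B\cdot B=0$. The forms $R\cdot R$, $R\cdot DB$ and $DB\cdot[B,B]$ are exact, while $DB\cdot DB$ and the terms containing torsion can be integrated by parts. The general polynomial Lagrangian is then
\begin{equation}
L=\im\Big\{\tfrac12\big(z_0R+z_1DB+\tfrac12z_2[B,B]\big)\cdot(e\wedge e)+z_3\,R\cdot[B,B]\Big\}+U(e),
\end{equation}
with complex $z_k$. We assume $\re z_0>0$, so that the Einstein term is present.

A shift of the spin connection by the Maxwell field was already used in \cite{AKL}. Here we take $\tilde\omega=\omega+(z_1/z_0)B$, with curvature $\tilde R$. Up to an exact form,
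\begin{equation}
L=\im\Big\{\tfrac12z_0\,\tilde R\cdot(e\wedge e)+[B,B]\cdot\big(z_4\,e\wedge e+z_3\tilde R\big)\Big\}+U(e),\qquad z_4=\frac14\Big(z_2-\frac{z_1^2}{z_0}\Big).
\end{equation}
The equation of $B$ is algebraic, linear and homogeneous:
\begin{equation}
[B,\;z_4\,e\wedge e+z_3\tilde R]=0 .
\end{equation}
In the vacuum $\tilde R=\frac\Lambda6\,e\wedge e$, and the map $B\mapsto[B,e\wedge e]=2Be\wedge e$ is invertible.

If $z_4+\Lambda z_3/6\neq0$, every solution whose curvature $\tilde R$ is close enough to its vacuum value therefore has $B=0$, and solves Einstein's equations. If $z_4+\Lambda z_3/6=0$, the field $B$ is absent from the quadratic action. The model of \cite{KC} is the case $z_3=z_4=0$, in which it is absent altogether. So with one tetrad the Maxwell field never propagates on the vacuum. The four generators that complete this subalgebra to the twenty-dimensional one are essential.

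\section{Conclusion}

We have classified the regular polynomial actions for $N$ tetrads and $N$ connections with a positive vacuum. They consist of $N$ Einstein-Cartan terms, an Immirzi matrix and a potential. For all other actions the obstruction appears on the free waves of the theory, and no tuning of curvature-squared, torsion or parity-odd terms removes it. This extends the rank obstruction of \cite{dRMT2} from a two-parameter family to the whole class, for every $N$. It also derives, within this class, the Einstein-Hilbert kinetic terms that are assumed in the study of multi-gravity potentials \cite{FH}.

For the Maxwell extension of the $(A)dS$ algebra, the result replaces the action of \cite{KC}, in which $B$ is a spectator, by the family (\ref{maxwell}). For $m^2\neq0$ this family is locally Hassan-Rosen bigravity. That theory and its absence of ghosts are known; what we have added is that regularity leaves no alternative to it.

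The scope of the result should be kept in mind. Regularity concerns the phase space and the primary constraints. We have not followed the constraint algorithm to its end for the irregular actions, and we do not claim a number of degrees of freedom for them. For $N>2$, regularity does not by itself exclude the Boulware-Deser ghost, which restricts the potential further. The theorem does not cover degenerate or indefinite kinetic matrices, non-polynomial actions, or unequal numbers of tetrads and connections, apart from the case treated separately in Sect.~V.

It would be interesting to include fermions. They source the torsions, so the off-diagonal entries of the Immirzi matrix should produce contact interactions between matter coupled to different tetrads. Whether these are compatible with the constraints remains open.

\end{document}
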